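\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{attribution}{Attributions}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\im}[1]{\langle #1\rangle}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\dom}{dom}

\title{Trees of creatures, a Ramsey-classification theorem, and the characterization of the initial Tukey structures of p-points}
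\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Continuum Hypothesis, the initial Tukey structures of p-points are completely determined.
A partial order is isomorphic to the order of the Tukey types of all nonprincipal ultrafilters below some p-point if and only if it has a greatest element, has size at most $\aleph_1$, and each of its countable subsets has a lower bound.
This answers, for p-points, a question of Dobrinen, Mijares and Trujillo.
In particular, every partial order of size at most $\mathfrak c$ with least and greatest elements occurs, whether or not it is a semilattice or is well-founded.
The proof rests on a Ramsey-classification theorem for finitary maps on infinitely branching trees of finite structures.
It yields p-points below which every ultrafilter is again a p-point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

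Tukey reducibility classifies ultrafilters by their cofinal structure, and much of its theory is concerned with the shape of the resulting order.
For ultrafilters $\cU,\cV$ on countable sets, $\cV\le_T\cU$ means that some map from $\cU$ to $\cV$ carries every base of $\cU$ to a base of $\cV$.
The classes of the induced equivalence relation are the \emph{Tukey types}.
An \emph{initial Tukey structure} is a downward closed set of Tukey types of nonprincipal ultrafilters.
The initial Tukey structure \emph{below} $\cU$ consists of the types of all nonprincipal $\cV\le_T\cU$.

Many partial orders are known to embed into the Tukey types of p-points under CH or Martin's Axiom.
Dobrinen and Todorcevic \cite{DT} found chains, antichains and diamonds, and Raghavan and Shelah \cite{RS} embedded $\mathcal P(\om)/\mathrm{fin}$; see \cite{KR} for a survey.
An embedding gives no control over the other ultrafilters below its range, and far fewer initial structures have been found.

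Todorcevic proved that there is a single type below a Ramsey ultrafilter \cite{RT}.
Dobrinen and Todorcevic \cite{DT1,DT2} obtained the reverse of each countable successor ordinal below a p-point.
Dobrinen, Mijares and Trujillo \cite{DMT} obtained each finite Boolean algebra, and realized $[\om]^{<\om}$ as an initial structure among the types of p-points.
Below non-p-points, Dobrinen found finite chains \cite{D16} and uncountable linear orders (see \cite{D17}), and \"Ozalp \cite{O} showed that there are exactly four types below a stable ordered-union ultrafilter.
Each of these results computes the structure attached to a particular topological Ramsey space.
The general problem is Question 1 of \cite{DMT}; compare Problem 48 of \cite{D17}.

\begin{question}\label{q.1}
Which partial orders occur as initial Tukey structures?
\end{question}

We solve this problem for p-points under CH.
Call a partial order \emph{countably downward directed} if each of its countable subsets has a lower bound.

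\begin{thm}[CH]\label{thm.main}
A partial order $P$ is isomorphic to the initial Tukey structure below some p-point if and only if $P$ has a greatest element, $|P|\le\aleph_1$, and $P$ is countably downward directed.
\end{thm}

The p-point can be chosen so that all nonprincipal ultrafilters Tukey below it are p-points.
There is also a version for structures without a greatest element.

\begin{thm}[CH]\label{thm.second}
A partial order of size at most $\aleph_1$ is isomorphic to an initial Tukey structure consisting of types of p-points if and only if each of its principal ideals is countably downward directed.
\end{thm}

These theorems play the role that the theorem of Abraham and Shore \cite{AS} plays for the Turing degrees.
In contrast with that theorem, no semilattice condition appears.
Some hypothesis beyond ZFC is necessary, as it is consistent that there is only one Tukey type of nonprincipal ultrafilters on $\om$ \cite{CZ}.
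We do not settle Question \ref{q.1} below non-p-points, nor its Rudin-Keisler counterpart.

The p-points of \cite{DT1,DT2,DMT} are rapid, so the Fubini product of any two of their predecessors is again a predecessor.
Such products get in the way of realizing an arbitrary partial order.
We remove them by treating points and larger configurations differently.
Colorings of points are made constant, whereas a map that depends on several points in an essential way is forced to take two colors on every set in the ultrafilter.
The reductions that we do want are witnessed by partial binary operations, and not by Rudin-Keisler maps.

Section \ref{sec.back} proves that the conditions in Theorem \ref{thm.main} are necessary.
Section \ref{sec.creatures} introduces the finite objects used in the construction, and a norm measuring how many demands they can meet.
Section \ref{sec.canon} contains the Ramsey-classification Theorem \ref{thm.canon}, which is applied in Section \ref{sec.large} to produce objects of arbitrarily large norm.
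The ultrafilters are constructed in Section \ref{sec.init}.
CH is used only there.

\begin{attribution}
The plan of building p-points from finite blocks and then canonizing their continuous cofinal maps comes from \cite{RT,DT1,DMT}.
Norms and the word ``creature'' are borrowed from \cite{RoSh}.
The use of compactness to keep a requirement satisfied at all later stages is modeled on Laflamme's forcing with $F_\sigma$ filters \cite{L}.
Section \ref{sec.canon} adapts the accept--reject method of Galvin and Prikry \cite{GP}, and its model is the theorem of Pudl\'ak and R\"odl \cite{PR}.
The only outside result needed for Theorems \ref{thm.main} and \ref{thm.second} is Theorem \ref{thm.DT}.
\end{attribution}

\section{Background on continuous reductions, and the necessary conditions}\label{sec.back}

Ultrafilters are nonprincipal and have countable base sets.
``Almost all'' means all but finitely many, and $X\sse^*Y$ means that almost all elements of $X$ lie in $Y$.
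An ultrafilter is a \emph{p-point} if for any countably many members $X_n$ there is a member $X$ with $X\sse^*X_n$ for all $n$.

\begin{thm}[Dobrinen and Todorcevic, {\cite[Theorem 20]{DT}}]\label{thm.DT}
Let $\cU$ be a p-point on $\om$, and let $\cV\le_T\cU$ be an ultrafilter on $\om$.
There is a continuous monotone map $F:\mathcal P(\om)\to\mathcal P(\om)$ which maps $\cU$ onto a base of $\cV$.
\end{thm}

If $f$ is a function whose domain is a family of finite sets, put
\[
f\im X=\{f(\sigma):\sigma\in\dom f,\ \sigma\sse X\}.
\]
We say that $f$ \emph{generates $\cV$ from $\cU$} if $\{f\im X:X\in\cU\}$ is a base of $\cV$.

\begin{fact}\label{fact.gen}
If $\cU$ is a p-point and $\cV\le_T\cU$, then some $f$ generates $\cV$ from $\cU$.
\end{fact}

\begin{proof}
Take $F$ as in Theorem \ref{thm.DT}, and put $f(\sigma)=\min F(\sigma)$ for finite $\sigma$ with $F(\sigma)\neq\emptyset$.
By continuity, $\emptyset\ne f\im X\sse F(X)$ for $X\in\cU$.
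Moreover $f\im X$ meets $F(X')$ for each $X'\in\cU$, as both include $f\im{X\cap X'}$.
Hence $f\im X\in\cV$.
\end{proof}

\begin{prop}\label{prop.nec}
The initial Tukey structure below a p-point has size at most $\mathfrak c$ and is countably downward directed.
\end{prop}

\begin{proof}
The first assertion follows from Fact \ref{fact.gen}.
Let $\cU$ be a p-point on $\om$, and let $\cV_n\le_T\cU$ be witnessed by $F_n$ as in Theorem \ref{thm.DT}.
There is a subset of $\om$ splitting every infinite set of the form $F_n(\sigma)$ with $\sigma$ finite.
Choose $X_n\in\cU$ such that $F_n(X_n)$ is included in this set or in its complement.
Then $F_n(\sigma)$ is finite for all finite $\sigma\sse X_n$.

Using uniform continuity, choose $0=a_0<a_1<\cdots$ such that whenever $n\le i$, we have $F_n(X_n\cap a_i)\sse a_{i+1}$, and $F_n(X)\cap a_i$ depends only on $X\cap a_{i+1}$.
Let $\pi$ take the value $i$ on $[a_i,a_{i+1})$.
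If $i>n$ and $X\sse X_n$ misses $[a_{i-1},a_{i+2})$, then
\[
F_n(X)\cap a_{i+1}\sse F_n(X\cap a_{i-1})\sse a_i .
\]
Thus $\pi[F_n(X)]\sse^*\pi[X]+\{-1,0,1\}$ for $X\sse X_n$.
It follows that $E+\{-1,0,1\}\in\pi(\cV_n)$ for all $E\in\pi(\cU)$, so $\pi(\cV_n)$ is one of three translates of $\pi(\cU)$.
Therefore the nonprincipal ultrafilter $\pi(\cU)$ is Rudin-Keisler below every $\cV_n$, and hence Tukey below it.
\end{proof}

\section{Creatures and their norms}\label{sec.creatures}

\begin{defn}
A \emph{creature} $\bc$ consists of the following.
\begin{enumerate}
\item A countable set $Z(\bc)$ of \emph{points}, its universe.
\item A nonempty family of finite subsets of $Z(\bc)$, the \emph{admissible} sets, closed under taking finite supersets in $Z(\bc)$.
\item A set of triples of points, the \emph{rules}.
\item Two families of subsets of $Z(\bc)$, the \emph{sorts} and the \emph{regions}. The empty set is a region.
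\end{enumerate}
A set $X\sse Z(\bc)$ is \emph{closed} if $y\in X$ whenever $(x,x',y)$ is a rule and $x,x'\in X$.
We write $\bd\le\bc$, and call $\bd$ a \emph{subcreature} of $\bc$, if
\begin{itemize}
\item $Z(\bd)$ is a closed subset of $Z(\bc)$;
\item every admissible set of $\bd$ is admissible in $\bc$;
\item the rules of $\bd$ are the rules of $\bc$ lying in $Z(\bd)^3$;
\item the sorts and regions of $\bd$ are the traces on $Z(\bd)$ of those of $\bc$.
\end{itemize}
For a region $W$, let $\bc/W$ be the result of deleting all rules $(x,x',y)$ with $x\in W$ and $y\notin W$.
\end{defn}

In Section \ref{sec.init}, the sorts will carry the ultrafilters and the rules will define Tukey reductions between them.
Shrinking the admissible family amounts to a promise: every later set in the ultrafilter will include one of the remaining admissible sets, up to projection to the relevant sort.

\begin{defn}\label{def.chal}
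There are three types of \emph{challenge} to a creature $\bc$.
\begin{enumerate}
\item[(H)] A sort $H$ and a set $X\sse Z(\bc)$.
An \emph{answer} is a $\bd\le\bc$ such that $H\cap Z(\bd)$ is included in $X$ or disjoint from $X$.
\item[(F)] A partial function $f$ from $[Z(\bc)]^{<\om}$ to $\om$.
An answer is a $\bd\le\bc$ satisfying one of the following, where $A$ ranges over the admissible sets of $\bd$.
\begin{enumerate}
\item[(F0)] $f\im{Z(\bd)}=\emptyset$.
\item[(F1)] Some number belongs to every $f\im A$.
\item[(F2)] There is an $L\sse\om$ such that every $f\im A$ meets both $L$ and $\om\setminus L$.
\item[(F3)] There are a sort $H$ of $\bd$ and an injective partial function $h$ from $H$ to $\om$ such that $h[A]\cap f\im A\ne\emptyset$ for every $A$.
\end{enumerate}
\item[(S)] A region $W$.
An answer is a $\bd\le\bc/W$ such that each admissible set $A$ of $\bd$ has a \emph{twin}: an admissible set $A^*$ of $\bc$ with
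\[
A^*\cap W\sse A\quad\text{and}\quad A^*\cap Z(\bd)\sse W .
\]
\end{enumerate}
The \emph{norm} of a finite creature is defined recursively.
We always have $\nor(\bc)\ge0$, and $\nor(\bc)\ge n+1$ if every challenge to $\bc$ has an answer of norm at least $n$.
\end{defn}

If $\bd\le\bc$ are finite, then $\nor(\bd)\le\nor(\bc)$, because an answer to the trace of a challenge on $\bd$ answers the original challenge.
The \emph{empty creature}, which has no points and no sorts, has infinite norm.

A creature \emph{decides} a family $\cS$ of finite sets if either its universe includes no member of $\cS$, or each of its admissible sets includes one.
This passes to subcreatures.
Applying (F) to a constant function on $\cS$ shows that a creature of norm at least $n+1$ has a subcreature of norm at least $n$ which decides $\cS$.

\begin{lem}[Compactness]\label{lem.compact}
Let $\mathfrak X$ be a class of creatures such that for each $\bc\in\mathfrak X$,
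\begin{enumerate}
\item every challenge to $\bc$ has an answer in $\mathfrak X$;
\item every finite set of points is included in a finite closed set;
\item the sorts and the regions form compact subsets of $\mathcal P(Z(\bc))$.
\end{enumerate}
Then each member of $\mathfrak X$ has finite subcreatures of arbitrarily large norm.
\end{lem}

\begin{proof}
We show by induction on $n$ that each $\bc\in\mathfrak X$ has a finite subcreature of norm at least $n$.
Write $Z(\bc)$ as an increasing union of finite closed admissible sets $Z_N$, and let $\bc_N\le\bc$ be the restriction to $Z_N$.
This settles $n=0$.

Assume the claim for $n$, and suppose that each $\bc_N$ has a challenge with no answer of norm at least $n$.
Along a subsequence these challenges have the same type and converge pointwise to a challenge to $\bc$.
For (H) and (S) this uses (3).
For (F), it is the domains and the relations $f_N(\sigma)=f_N(\sigma')$ that converge.

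Let $\bc'\in\mathfrak X$ answer the limit challenge, and let $\bd\le\bc'$ be finite with $\nor(\bd)\ge n$.
Fix $M$ such that $Z_M$ includes $Z(\bd)$ and, in case (S), a twin of each admissible set of $\bd$.
For large $N$ in the subsequence, the $N$th challenge agrees with the limit on $Z_M$, up to renaming the values of $f$.
Since $Z_M$ is closed, $\bd$ answers the $N$th challenge, a contradiction.
\end{proof}

\section{A Ramsey-classification theorem for trees of creatures}\label{sec.canon}

\begin{defn}\label{def.tree}
A \emph{tree} $\bT$ is a countable rooted tree of height $\om$ with the following additional structure.
\begin{enumerate}
\item Each node has a \emph{kind}, taken from a fixed finite set.
\item Each node $a$ carries a finite creature $\bc_a$, its \emph{fiber}, with universe $Z_a$.
The sets $Z_a\cup\{a\}$ are pairwise disjoint, and for each $n$ almost all fibers have norm at least $n$.
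\item The children of $a$ are partitioned into finitely many infinite sets, the \emph{slots} at $a$.
The members of a slot all have the same kind, called the kind of the slot.
\item Each slot at $a$ is either \emph{free} or \emph{bound} to a pair $(x,y)\in Z_a^2$.
At every node there is a free slot of every kind.
\end{enumerate}
Put $|\bT|=\bigcup_a(Z_a\cup\{a\})$. We say that $\bT$ includes a set if $|\bT|$ does.
The \emph{cone} of a node is the tree formed by it and its descendants.
The cones of a slot are the cones of its members.
A slot is \emph{open for} a set $A$ if it is free or is bound to a pair in $A^2$.
\end{defn}

\begin{defn}
A tree $\bS$ is a \emph{subtree} of $\bT$, written $\bS\le\bT$, if its nodes are nodes of $\bT$, with the same order and kinds, and each of its nodes $a$ satisfies the following.
\begin{enumerate}
\item $\bc^{\bS}_a\le\bc^{\bT}_a$.
\item The slots at $a$ in $\bS$ correspond bijectively, preserving kind and binding, to the slots at $a$ in $\bT$ which are open for $Z^{\bS}_a$.
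\item The members of a slot of $\bS$ lie in pairwise distinct cones of the corresponding slot of $\bT$.
\end{enumerate}
A \emph{run} in $\bT$ is defined in the same way, except that each of its nodes $a$ carries just an admissible set $A_a$ of $\bc^{\bT}_a$, which takes the place of $Z_a^{\bS}$.
\end{defn}

The relation $\le$ is transitive, and a run in a subtree is a run in the tree.
By (3), the meet of two nodes of a subtree is the same as their meet in the tree.
We identify corresponding slots.

Two constructions will be used repeatedly.
First, any finite set of nodes can be discarded by passing to a cone, whose root may be given any prescribed kind.
Second, given subcreatures $\bd_a\le\bc_a$ whose norms tend to infinity, we can \emph{shrink the fibers} to the $\bd_a$, deleting the cones of those slots which are not open for $Z(\bd_a)$.
Thus, if $m(a)\to\infty$ slowly enough, we may successively answer $m(a)$ challenges of types (H) and (F) in each fiber $\bc_a$.

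\begin{lem}\label{lem.run}
If every subtree of $\bT$ includes a member of $\cS$, then there is an $\bS\le\bT$ all of whose runs include a member of $\cS$.
\end{lem}

\begin{proof}
Discarding finitely many nodes, choose integers $n_a\to\infty$ with $0\le n_a<\nor(\bc_a)$.
Let $\cS_a=\{Z(\bd):\bd\le\bc_a,\ \nor(\bd)\ge n_a\}$.
Obtain $\bS$ by shrinking each fiber to one of norm at least $n_a$ which decides $\cS_a$.
The universe of the new fiber belongs to $\cS_a$, so each of its admissible sets includes a member of $\cS_a$.
Hence every run in $\bS$ includes the points of a subtree of $\bT$.
\end{proof}

\begin{lem}\label{lem.vertex}
Let $\nu$ map the nodes of kind $i$ to $\om$.
There is a subtree, with root of any prescribed kind, on which $\nu$ is constant or finite-to-one.
\end{lem}

\begin{proof}
We build the subtree one node at a time, keeping the fibers and serving each slot infinitely often, each time from an unused cone.
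Suppose that there are a node $r$ and a value $v$ such that every node above $r$ has a descendant of kind $i$ with value $v$.
Then we work above $r$, and take all nodes of kind $i$ to have value $v$.
Otherwise, for each $n$, every cone has a subcone on which $\nu$ omits $0,\dots,n$.
We then give the $n$th chosen node of kind $i$ a value greater than $n$.
\end{proof}

A \emph{stem} is a finite set $\sigma\sse|\bT|$ which contains $a$ whenever it meets $Z_a$.
The \emph{slots of $\sigma$} are the slots at nodes in $\sigma$ which are open for $\sigma$.
A \emph{fan} at a slot $u$ is an infinite set of subtrees of pairwise distinct cones of $u$, whose roots have the kind of $u$.
A fan \emph{refines} another if its members are subtrees of distinct members of the other.

A \emph{tail} $\tau$ for $\sigma$ assigns a fan to each slot of $\sigma$.
We write $|\tau|$ for the set of all points in these fans.
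Tails are refined slot by slot.
If $\bS\le\bT$ includes $\sigma$, the cones in $\bS$ of the slots of $\sigma$ form \emph{the tail of $\sigma$ in $\bS$}.
A set $D$ of tails for $\sigma$ is \emph{dense} if every tail for $\sigma$ has a refinement in $D$.

\begin{lem}[Fusion]\label{lem.fusion}
Suppose that countably many dense sets of tails are given for each stem.
There is an $\bS\le\bT$ such that for each stem $\sigma\sse|\bS|$ and each dense set $D$ given for $\sigma$, the tail of $\sigma$ in $\bS$ refines a member of $D$ after finitely many cones are removed.
\end{lem}

\begin{proof}
Enumerate the pairs $(\sigma,D)$.
At each step we have chosen finitely many nodes, with their final fibers, and hold a fan in reserve for each of their slots.
Begin with the root of $\bT$ and the cones of its slots.

At step $n$ we serve one slot.
Remove a member from its reserve, and pass to a cone of this member whose root has the kind of the slot and has fiber of norm at least $n$.
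Add this root to $\bS$, and let the cones of its slots be their reserves.
Then, for each of the first $n$ pairs $(\sigma,D)$ such that $\sigma$ lies in the part already chosen, refine the reserves at the slots of $\sigma$ to a member of $D$.
Serve each slot infinitely often.
Every cone of $\bS$ subsequently added to a slot of $\sigma$ is a subtree of a member of the refined reserve, and distinct cones come from distinct members.
\end{proof}

\begin{lem}\label{lem.prune}
For each $j<\om$ and each node $c$, let $L_j(c)\sse\om$ be finite.
Suppose that for fixed $j$, each number belongs to only finitely many $L_j(c)$.
Then there are an $\bS\le\bT$, with unchanged fibers and parents, and pairwise disjoint sets $\Lambda_c$ $(c\in\bS)$, such that for each $j$ we have $L_j(c)\sse\Lambda_c$ for almost all $c\in\bS$.
\end{lem}

\begin{proof}
Choose the nodes $c_n$ of $\bS$ one at a time from the slots being served, so that $\Lambda_{c_n}=\bigcup_{j\le n}L_j(c_n)$ misses the earlier sets $\Lambda_{c_m}$.
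Only finitely many candidates are excluded at each step.
\end{proof}

A map $\vp:\mathcal P(|\bT|)\to\mathcal P(\om)$ is \emph{finitary} if $\vp(X)=\bigcup\{\vp(\sigma):\sigma\sse X\text{ finite}\}$ for all $X$.
Write $\vp(\bS)$ for $\vp(|\bS|)$.

\begin{defn}
A finitary map $\vp$ is
\begin{enumerate}
\item[(a)] \emph{constant} on $\bT$ if some number belongs to $\vp(\bS)$ for all $\bS\le\bT$;
\item[(b)] \emph{located on edges} of $\bT$ if there is a partial function $e$ from $\om$ to the non-root nodes with the following property.
For each $\bS\le\bT$ there is an $\ell\in\vp(\bS)\cap\dom e$ such that $\bS$ contains the parent of $e(\ell)$ and meets the cone of $e(\ell)$;
\item[(c)] \emph{local} on $\bT$ if there are a kind $i$ and, for the nodes $b$ of kind $i$, pairwise disjoint sets $\Lambda_b\sse\om$ and monotone maps $\chi_b:\mathcal P(Z_b)\to\mathcal P(\Lambda_b)$ with the following properties.
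Each $\chi_b$ is nonempty on admissible sets, and every $\bS\le\bT$ has a node $b$ of kind $i$ with $\chi_b(Z_b^{\bS})\sse\vp(\bS)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm.canon}
Let $\vp$ be finitary, and suppose that $\vp(\bS)\ne\emptyset$ for all $\bS\le\bT$.
Then on some subtree, $\vp$ is constant, located on edges, or local.
\end{thm}

We first find the step at which a value of $\vp$ becomes determined.
A \emph{position} is a pair $\pi=(\sigma,u)$, where $u$ is a slot of the stem $\sigma$.
Its kind and its cones are those of $u$.
We also allow one \emph{initial position}.
Its stem is empty, its kind is fixed arbitrarily, and its only cone is the whole tree.
For the initial position, ``almost all cones'' refers to this cone.

\begin{lem}\label{lem.locate}
Under the hypothesis of Theorem \ref{thm.canon}, we may replace $\bT$ by a subtree so that $\vp$ is constant, or is located on edges, or else the following holds.
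There are pairwise disjoint sets $\Lambda_b\sse\om$, a set $\Pi$ of positions, and monotone maps $\psi_{\pi,b}:\mathcal P(Z_b)\to\mathcal P(\Lambda_b)$, defined for certain $\pi\in\Pi$ and certain nodes $b$ of the kind of $\pi$, such that
\begin{enumerate}
\item every subtree includes the stem of a member of $\Pi$;
\item for $\pi\in\Pi$, in almost all cones of $\pi$ the map $\psi_{\pi,b}$ is defined for almost all $b$ of the kind of $\pi$;
\item $\psi_{\pi,b}$ is nonempty on admissible sets, and $\psi_{\pi,b}(Z_b^{\bS})\sse\vp(\bS)$ whenever $\bS\le\bT$ contains $b$ and includes the stem of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: acceptance.}
For a stem $\sigma$ and $\ell\in\om$, consider the tails $\tau$ such that either $\ell\notin\vp(\sigma\cup|\tau|)$, or $\ell\in\vp(\sigma\cup|\tau'|)$ for all refinements $\tau'$ of $\tau$.
These form a dense set.
Apply Lemma \ref{lem.fusion} to all these sets, obtaining $\bT_0$.
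Say that a stem $\sigma$ of $\bT_0$ \emph{accepts} $\ell$ if $\ell\in\vp(\sigma\cup|\tau|)$ for every tail $\tau$ for $\sigma$ consisting of subtrees of $\bT_0$.
If $\sigma$ does not accept $\ell$, then $\ell\notin\vp(\sigma\cup|\tau|)$, where $\tau$ is the tail of $\sigma$ in $\bT_0$ less finitely many cones.
Acceptance always refers to $\bT_0$, also after we pass to subtrees.
It has three properties.
\begin{enumerate}
\item[(i)] If $\sigma$ accepts $\ell$, then $\ell\in\vp(\bS)$ for each $\bS\le\bT_0$ including $\sigma$.
\item[(ii)] A stem $\sigma$ accepts all members of $\vp(\sigma)$, and all numbers accepted by smaller stems.
\item[(iii)] Suppose $\sigma$ does not accept $\ell$, and $u$ is a slot of $\sigma$.
Then for almost all cones $C$ of $u$, no stem $\sigma\cup\{b\}\cup A$ with $b\in C$ and $A\sse Z_b$ accepts $\ell$.
\end{enumerate}
For (iii), note that if $C$ belongs to the tail $\tau$ above, then the larger stem and one of its tails lie within $\sigma\cup|\tau|$.

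\emph{Step 2: types of positions.}
Let $\alpha_{\sigma,b}(A)$ be the set of numbers accepted by $\sigma\cup\{b\}\cup A$.
This is monotone in $A$.
Enumerate the stems, and let $m(b)\to\infty$ slowly.
Shrink the fibers so that $\bc_b$ decides
\[
\{A:\alpha_{\sigma,b}(A)\neq\emptyset\}\quad\text{and}\quad\{A:\ell\in\alpha_{\sigma,b}(A)\}
\]
for the first $m(b)$ stems $\sigma$ and all $\ell<m(b)$.
Put $\nu_\sigma(b)=0$ if $\alpha_{\sigma,b}(Z_b)=\emptyset$, and otherwise put
\[
\nu_\sigma(b)=1+\min\bigl(\alpha_{\sigma,b}(Z_b)\cup\{m(b)\}\bigr).
\]

Fix a position $\pi$ with stem $\sigma$.
Apply Lemma \ref{lem.vertex} to $\nu_\sigma$ and discard finitely many nodes.
This shows that any subtree can be shrunk to a subtree $C$, with root of the kind of $\pi$, of one of the following types.
Here $b$ ranges over the nodes of $C$ of the kind of $\pi$, and $A$ over the admissible sets of their fibers.
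\begin{enumerate}
\item[\emph{Type 0.}] $\alpha_{\sigma,b}(Z_b)=\emptyset$ for all $b$.
\item[\emph{Type 1.}] Some number $\ell(\pi,C)$ belongs to every $\alpha_{\sigma,b}(A)$.
\item[\emph{Type 2.}] Every $\alpha_{\sigma,b}(A)$ is nonempty, and each number belongs to $\alpha_{\sigma,b}(Z_b)$ for only finitely many $b$.
\end{enumerate}
Each type is inherited by subtrees.
Shrink the whole tree in this way for the initial position.
For the other positions, use the pigeonhole principle in each fan, followed by Lemma \ref{lem.fusion}.
Now almost all cones of each position $\pi$ have one and the same type.
We call it the type of $\pi$, and call these cones \emph{good}.

\emph{Step 3: critical positions.}
If the initial position has type 1, then $\vp$ is constant by (i).
If it has type 2, let $\Pi$ consist of it alone and go to Step 4.
Suppose it has type 0.
Call a position \emph{critical} if it has type 1 or 2 and its stem accepts nothing.

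We claim that every subtree $\bS$ includes the stem of a critical position.
If not, build $\bS'\le\bS$ one node at a time, keeping the fibers of $\bS$, so that the stem $\sigma$ formed by the nodes and fibers chosen so far accepts nothing.
We can start because the initial position has type 0.
We can continue at any slot $u$ because $(\sigma,u)$ is not critical, and so has type 0.
By (ii), $\vp(\bS')=\emptyset$, contrary to the hypothesis.

If every subtree includes the stem of a critical position of type 1, let $\Pi$ be the set of these positions.
Otherwise pass to a subtree including no such stem, and let $\Pi$ be the set of its critical positions.
In both cases (1) holds, and all members of $\Pi$ have the same type.

\emph{Step 4: separating the values.}
Suppose that the members of $\Pi$ have type 1.
Put $L_\pi(c)=\{\ell(\pi,C)\}$ if $c$ is the root of a good cone $C$ of $\pi$, and $L_\pi(c)=\emptyset$ otherwise.
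By (iii), Lemma \ref{lem.prune} applies.
In the resulting tree put $e(\ell)=c$ for $\ell\in\Lambda_c$ and $c$ not the root.
Any subtree $\bS$ includes the stem of some $\pi\in\Pi$, and so meets infinitely many cones of $\pi$.
Take a good one, $C$, whose root $c$ satisfies $L_\pi(c)\sse\Lambda_c$.
Since $\bS$ has a node of the kind of $\pi$ in $C$, (i) gives $\ell(\pi,C)\in\vp(\bS)$.
The parent of $c$ lies in the stem of $\pi$.
Thus $\vp$ is located on edges.

Suppose that the members of $\Pi$ have type 2.
Let $\pi\in\Pi$ have stem $\sigma$, and let $b$ be a node of the kind of $\pi$ in a good cone of $\pi$.
Put
\[
\psi_{\pi,b}(A)=\{\min\alpha_{\sigma,b}(A'):A'\sse A,\ \alpha_{\sigma,b}(A')\ne\emptyset\},
\qquad L_\pi(b)=\psi_{\pi,b}(Z_b).
\]
For other $b$ put $L_\pi(b)=\emptyset$.
By the definition of type 2, together with (iii) if $\pi$ is not initial, Lemma \ref{lem.prune} applies.
Pass to the resulting tree, and retain $\psi_{\pi,b}$ only when $L_\pi(b)\sse\Lambda_b$.
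Then (2) holds, and (3) follows from (i).
\end{proof}

It remains to find out whether the values arising at $b$ remember anything about the position.

\begin{proof}[Proof of Theorem \ref{thm.canon}]
We may assume the last alternative of Lemma \ref{lem.locate}.
Enumerate $\Pi$ as $\pi_0,\pi_1,\dots$, and let $m(b)\to\infty$ slowly.

At each node $b$, go through the indices $j<m(b)$ for which $\psi_{\pi_j,b}$ is defined.
Some of them will be declared \emph{leaders}, and each leader $k$ will carry a monotone map $\chi_{b,k}$.
On reaching $j$, shrink the fiber so that it decides
\[
\{A:\psi_{\pi_j,b}(A)\cap\chi_{b,k}(A)\ne\emptyset\}
\]
for every current leader $k$.
If for some $k$ all admissible sets belong to this family, pick one such $k$.
Replace $\chi_{b,k}$ by its pointwise intersection with $\psi_{\pi_j,b}$, and put $\rho_b(j)=k$.
Otherwise make $j$ a leader, and put $\chi_{b,j}=\psi_{\pi_j,b}$ and $\rho_b(j)=j$.

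This takes at most $m(b)^2$ decisions, so we may shrink the fibers accordingly.
Now each $\chi_{b,k}$ is nonempty on admissible sets, $\chi_{b,\rho_b(j)}(A)\sse\psi_{\pi_j,b}(A)$ for all $A$, and the sets $\chi_{b,k}(Z_b)$ are disjoint for distinct pairs $(b,k)$.

Since $\rho_b(j)\le j$, we can use clause (2) of Lemma \ref{lem.locate}, and Lemmas \ref{lem.vertex} and \ref{lem.fusion}, to pass to a subtree with the following property.
For each $\pi_j$ whose stem it includes, there is a $\rho(j)$ such that $\rho_b(j)=\rho(j)$ for all $b$ of the kind of $\pi_j$ in almost all cones of $\pi_j$.
For these $j$, define the finitary map
\[
\vp'(X)=\{\rho(j):X\text{ includes the stem of }\pi_j\}.
\]
It is nonempty on every subtree.
By clause (3) of Lemma \ref{lem.locate},
\begin{equation}\label{eq.star}
\text{if }k\in\vp'(\bS),\text{ then }\emptyset\ne\chi_{b,k}(Z_b^{\bS})\sse\vp(\bS)\text{ for infinitely many nodes $b$ of $\bS$.}
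\end{equation}
Apply Lemma \ref{lem.locate} again, this time to $\vp'$.
There are three cases.

Suppose $\vp'$ is constant, with value $k$.
The nodes $b$ for which $\chi_{b,k}$ is defined have the kind of $\pi_k$, and by \eqref{eq.star} every subtree contains one.
By Lemma \ref{lem.vertex}, we may assume that $\chi_{b,k}$ is defined for all nodes of this kind.
Then \eqref{eq.star} shows that $\vp$ is local.

Suppose $\vp'$ is located on edges by $e'$.
Put $e(\ell)=e'(k)$ for $\ell\in\chi_{b,k}(Z_b)$.
By \eqref{eq.star}, $\vp$ is located on edges by $e$.

In the remaining case there are pairwise disjoint sets $\Lambda'_a$ such that each subtree $\bS$ has a node $a$ with $\vp'(\bS)\cap\Lambda'_a\neq\emptyset$.
Suppose that $\ell\in\chi_{b,k}(Z_b)$, that $k\in\Lambda'_a$, and that $b$ is neither $a$ nor an ancestor of $a$.
Let $e(\ell)$ be the child of the meet $a\wedge b$ whose cone contains $b$.
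This is well defined, since $\ell$ determines $b$ and $k$, and $k$ determines $a$.
Given $\bS$, choose $a\in\bS$ and $k\in\vp'(\bS)\cap\Lambda'_a$.
Then choose $b$ by \eqref{eq.star}, avoiding $a$ and its ancestors.
As $a\wedge b$ is a node of $\bS$, any $\ell\in\chi_{b,k}(Z_b^{\bS})$ is as required.
So $\vp$ is located on edges.
\end{proof}

\section{A general method for constructing creatures of large norm}\label{sec.large}

Let $\bT$ be a tree.
A triple $(x,x',y)$ is \emph{external} if there is a slot bound to $(x,y)$ such that $x'$ belongs to the fiber of a node in one of the cones of that slot.

\begin{defn}\label{def.treecreature}
A \emph{tree creature} on $\bT$ is a creature with universe $|\bT|$ satisfying the following.
\begin{enumerate}
\item Every run in $\bT$ includes an admissible set.
\item The rules are all rules of the fibers, together with some external triples.
\item The sorts are, for each kind $i$, the set of nodes of kind $i$ and the sets $\bigcup\{H_a:a\text{ has kind }i\}$, where each $H_a$ is empty or is a sort of $\bc_a$.
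\item The regions are $\emptyset$ and the sets $\bigcup_a(W_a\cup\{a\})$, where $a$ ranges over all nodes and $W_a$ is a region of $\bc_a$.
\end{enumerate}
\end{defn}

If $\bS\le\bT$, then $|\bS|$ is closed.
Indeed, if $(x,x',y)$ is external and $x,x'\in|\bS|$, the slot in question survives in $\bS$, so $y\in|\bS|$.
Thus a tree creature restricts to a tree creature on $\bS$.
By Lemma \ref{lem.run}, if every subtree includes a member of a family $\cS$ of finite sets, then we can pass to a smaller tree creature all of whose admissible sets include a member of $\cS$.

\begin{thm}\label{thm.large}
Every tree creature has finite subcreatures of arbitrarily large norm.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem.compact} to the class of tree creatures.
Condition (3) is clear.
Condition (2) holds because a finite union of sets $Z_a\cup\{a\}$ is closed.
We answer each challenge to a tree creature $\bc$ on $\bT$, discarding finitely many nodes whenever their norms are too small.

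\emph{Challenge} (H).
If the sort is a set of nodes, apply Lemma \ref{lem.vertex}.
Otherwise answer the challenge in each fiber of the relevant kind, and use Lemma \ref{lem.vertex} to make the outcome independent of the node.

\emph{Challenge} (F).
Let $\vp(X)=f\im X$.
If $\vp$ is empty on some subtree, we have (F0).
Otherwise apply Theorem \ref{thm.canon}, and replace $\bT$ by the resulting subtree.
By the remark preceding the theorem, it suffices to verify (F1), (F2) or (F3) for the universes of all subtrees, in place of all admissible sets.
If $\vp$ is constant, we have (F1).

Suppose $\vp$ is located on edges by $e$.
Color each slot with the colors $0$ and $1$, using both infinitely often, and make the two color classes into separate slots with the old kind and binding.
This gives a tree $\bT^+$, on which $\bc$ is still a tree creature.
Let $L$ be the set of $\ell$ such that $e(\ell)$ has color $0$.
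A subtree of $\bT^+$ includes, for each $i<2$, a subtree $\bS_i$ of $\bT$ which uses only the slots of color $i$ at each of its nodes.
The number $\ell\in\vp(\bS_i)$ supplied by the definition of $e$ has $e(\ell)$ of color $i$.
So (F2) holds on all subtrees of $\bT^+$.

Suppose $\vp$ is local, with kind $i$.
In each fiber $\bc_b$ of kind $i$, answer the challenge given by $A\mapsto\min\chi_b(A)$.
The outcome is not (F0), and by Lemma \ref{lem.vertex} we may assume that it is the same for all $b$.
\begin{itemize}
\item If it is (F1), with numbers $\ell_b\in\Lambda_b$, then (F3) holds for the sort of nodes of kind $i$ and $h(b)=\ell_b$.
\item If it is (F2), with sets $L_b$, then (F2) holds with $L=\bigcup_b(L_b\cap\Lambda_b)$.
\item If it is (F3), with $H_b$ and $h_b$, restrict $h_b$ so that its values lie in $\Lambda_b$.
Then (F3) holds with $\bigcup_bH_b$ and $\bigcup_bh_b$.
\end{itemize}

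\emph{Challenge} (S).
If $W=\emptyset$, take two disjoint cones.
Restrict $\bc$ to one of them, and use an admissible subset of the other as a twin for every admissible set.

Now let $W=\bigcup_a(W_a\cup\{a\})$.
Choose answers $\bd_a\le\bc_a/W_a$ whose norms tend to infinity.
Form a tree $\bT^+$ with fibers $\bd_a$ by treating each slot at $a$ bound to $(x,y)$ as follows.
\begin{itemize}
\item If $x\notin Z(\bd_a)$, or if $x\in W$ and $y\notin W$, the slot becomes free.
\item Otherwise, the slot stays bound if $y\in Z(\bd_a)$, and is deleted with its cones if not.
\end{itemize}
Consider an external rule $(x,x',y)$ of $\bc/W$ with $x,x'\in|\bT^+|$.
Its slot has been neither freed nor deleted, so $y\in|\bT^+|$ and the triple is external in $\bT^+$.
Hence $|\bT^+|$ is closed in $\bc/W$, and the restricted rules are as required in Definition \ref{def.treecreature}.

Let $\bd$ be the subcreature of $\bc/W$ on $|\bT^+|$ whose admissible sets are those admissible sets of $\bc$ that have a twin.
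We must show that each run in $\bT^+$ includes such a set.
Let the run carry the sets $A_a$.
A slot of $\bT$ open for $A_a$ is also open for $A_a$ in $\bT^+$.
So the run can be pruned to a run in $\bT$, and it includes an admissible set $A$ of $\bc$.

Let $A_a^*$ be a twin of $A_a$.
We claim that a slot of $\bT$ open for $A_a^*$ is open for $A_a$ in $\bT^+$.
Suppose it is bound to $(x,y)\in(A_a^*)^2$.
If $x\notin W$, then $x\notin Z(\bd_a)$, and the slot was freed.
If $x\in W$ and $y\notin W$, it was also freed.
If $x,y\in W$, then $x,y\in A_a$.
This proves the claim.

Consequently the given run can also be pruned to a run in $\bT$ carrying the sets $A_a^*$.
The latter includes an admissible set $A^*$ of $\bc$.
Then $A^*\cap|\bT^+|\sse W$, and $A^*\cap W$ lies in the given run.
So $A\cup(A^*\cap W)$ is an admissible set of $\bd$ included in the given run.
\end{proof}

A \emph{thinning} of a sequence of finite creatures is a sequence of subcreatures of distinct terms, with norms tending to infinity.

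\begin{cor}[Assembly]\label{cor.assembly}
For each of finitely many kinds $i=0,1,\dots$, let a sequence of finite creatures with norms tending to infinity be given, all universes being pairwise disjoint.
Let $\cS$ be a family of finite sets such that the union of the universes of any thinning of the $0$th sequence includes a member of $\cS$.
Then for each $n$ there is a finite creature $\bd$ of norm at least $n$ with the following properties.
\begin{enumerate}
\item $Z(\bd)$ consists of new points, called nodes, and of their fibers.
The fiber of a node of kind $i$ is a subcreature of a term of the $i$th sequence, and distinct nodes use distinct terms.
\item Every rule of a fiber is a rule of $\bd$.
The sorts and regions are as in Definition \ref{def.treecreature}.
\item Every admissible set $A$ includes a member of $\cS$.
\item For each admissible $A$ and each kind $i$, there are a node $a\in A$ of kind $i$ and an admissible set $A_a\sse A$ of its fiber with the following property.
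For all $x,y\in A_a$, some fiber of kind $i$ has an admissible set $A'\sse A$ such that $(x,x',y)$ is a rule for every $x'\in A'$.
\end{enumerate}
\end{cor}

\begin{proof}
Build a tree whose nodes of kind $i$ carry distinct terms of the $i$th sequence.
Give a node $a$ of kind $i$ one free slot of each kind and, for each pair in $Z_a^2$, one slot of kind $i$ bound to that pair.
Let all external triples be rules.

The fibers of kind $0$ in any subtree form a thinning.
So by Lemma \ref{lem.run} we may assume that every run includes a member of $\cS$.
Every run also includes a finite set as in (4), since it has nodes of every kind and enters every open slot.
Declare admissible the finite sets satisfying (3) and (4).
Apply Theorem \ref{thm.large}, and enlarge the resulting subcreature to a finite union of nodes and whole fibers.
\end{proof}

When $\cS$ is not mentioned, we take $\cS=\{\emptyset\}$.
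Assembling empty creatures, with one kind, gives creatures of arbitrarily large norm whose universe is a sort and whose admissible sets are nonempty.
We call them \emph{leaves}.

\section{Initial structures in the Tukey types of p-points}\label{sec.init}

Both theorems of the Introduction will follow from the next result.

\begin{thm}[CH]\label{thm.construction}
Let $P$ be a nonempty, countably downward directed partial order with $|P|\le\aleph_1$.
Let $\mathfrak V$ be a set of at most $\aleph_1$ ultrafilters.
There are p-points $\cU_B$ $(B\in\mathcal B)$, where $|\mathcal B|\le\aleph_1$, and a surjection $\lambda:\mathcal B\to P$ such that
\begin{enumerate}
\item $\cU_{B'}\le_T\cU_B$ if and only if $\lambda(B')\le\lambda(B)$;
\item every ultrafilter Tukey reducible to some $\cU_B$ is isomorphic to some $\cU_{B'}$;
\item no $\cU_B$ is isomorphic to a member of $\mathfrak V$.
\end{enumerate}
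\end{thm}

Enumerate $P$ as $\{r_\gamma:\gamma<\om_1\}$, allowing repetitions.
Recursively choose a weakly decreasing sequence $(s_\gamma)_{\gamma<\om_1}$ in $P$ with $s_\gamma\le r_\gamma$.

The construction has $\om_1$ steps.
Each step introduces countably many new points, and a point introduced at step $\gamma$ is said to have \emph{stage} $\gamma$.
The members of $\mathcal B$ are countable sets of points, called \emph{base sets}, and $\cU_B$ will be an ultrafilter on $B$.
There are two classes of base sets.
\begin{itemize}
\item A \emph{main} base set $B$ consists of new points of a single stage $\gamma$, and $\lambda(B)=r_\gamma$.
Main base sets are pairwise disjoint.
\item An \emph{auxiliary} base set $B$ comes with an ordinal $\delta(B)<\om_1$, and $\lambda(B)=s_{\delta(B)}$.
These will absorb the ultrafilters that the construction produces unintentionally.
\end{itemize}
For $\theta<\om_1$ and a finite set $E$ of main base sets, let $W(\theta,E)$ be the set of points of stage at least $\theta$ which lie outside $\bigcup E$.
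A creature is \emph{standard} if the trace of each $W(\theta,E)$ on its universe is a region.

At step $\gamma$, the nodes of a leaf will all be placed in one main base set, and the nodes of any other assembly in none.
All these nodes have stage $\gamma$, and all points in their fibers have stage at most $\gamma$.
By Definition \ref{def.treecreature}(4), assemblies of standard creatures are therefore standard.
Subcreatures of standard creatures, and answers to (S), are standard as well.

\begin{defn}
A \emph{condition} $p$ consists of the following.
\begin{itemize}
\item A sequence $(\bc_k)_{k<\om}$ of finite standard creatures, its \emph{blocks}.
Their norms tend to infinity, their universes $Z_k$ are pairwise disjoint, and their admissible sets are nonempty.
Put $Z(p)=\bigcup_kZ_k$.
\item A countable family of base sets.
\item A countable family of \emph{rule sets}.
A rule set is a set $R\sse B\times B\times B'$, for base sets $B,B'$ of $p$ with $\lambda(B')\le\lambda(B)$, such that each point occurs in only finitely many triples of $R$.
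\end{itemize}
These are subject to three requirements.
\begin{enumerate}
\item[(C1)] For each base set $B$ and almost all $k$, the set $B\cap Z_k$ is a sort of $\bc_k$ and meets every admissible set of $\bc_k$.
\item[(C2)] For each rule set $R$, almost all $(x,x',y)\in R$ with $x,x'\in Z(p)$ are rules of blocks of $p$.
\item[(C3)] If $B$ is auxiliary, then $B\cap Z(p)$ has finite intersection with each main base set.
Almost all its points have stage at most $\delta(B)$, and for each $\beta<\delta(B)$ almost all have stage greater than $\beta$.
\end{enumerate}
We write $q\le p$ if $q$ has all base sets and rule sets of $p$, and
\begin{enumerate}
\item[(O1)] $B\cap Z(q)\sse^*Z(p)$ for every base set $B$ of $p$;
\item[(O2)] in almost all blocks of $q$, every admissible set includes an admissible set of a block of $p$.
\end{enumerate}
\end{defn}

Finitely many blocks of $p$ can meet only finitely many blocks of $q$.
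Hence (O2) has the following consequence, which we call \emph{persistence}.
If all admissible sets in almost all blocks of $p$ include a member of $\cS$, then the same is true of every $q\le p$.
In particular, $\le$ is transitive.

Thinning the blocks of $p$ gives a condition below $p$.
So does \emph{assembling} $p$, by which we mean the following.
The $k$th new block is obtained from Corollary \ref{cor.assembly} and has norm at least $k$.
Its fibers of kind $0$ come from blocks of $p$ whose indices exceed $k$ and all indices used earlier.
Any other kind consists of new points.
Clauses (2) and (4) of the corollary give (C1) and (O2).
Requirement (C2) holds because each old block is used at most once, through a subcreature.

\begin{lem}\label{lem.limit}
A decreasing sequence of conditions of countable limit length has a lower bound whose base sets and rule sets are exactly those occurring in the sequence.
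\end{lem}

\begin{proof}
Let $p_0\ge p_1\ge\cdots$ be a cofinal subsequence, and enumerate all base sets and rule sets.
At step $k$ consider those among the first $k$ which belong to $p_k$.
Choose a block $\bd_k$ of $p_k$, of norm at least $k$ and disjoint from the blocks already chosen, such that the following hold.
\begin{itemize}
\item It satisfies (C1) for each base set $B$ considered.
\item For each $i\le k$ it satisfies (O2) relative to $p_i$, and $B\cap Z(\bd_k)\sse Z(p_i)$ for each base set $B$ of $p_i$ considered.
\item For each rule set $R$ considered, no triple of $R$ meets both $Z(\bd_k)$ and an earlier $Z(\bd_j)$, and every $(x,x',y)\in R$ with $x,x'\in Z(\bd_k)$ is a rule of $\bd_k$.
\end{itemize}
Almost all blocks of $p_k$ meet these finitely many demands.
The $\bd_k$ form the required condition, with (C3) following from (O1).
\end{proof}

\begin{lem}\label{lem.decide}
Let $H\cap Z_k$ be a sort of $\bc_k$ for almost all blocks of $p$, and let countably many sets $X_j$ be given.
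There is a thinning $q$ of $p$ such that for each $j$, the set $H\cap Z(q)$ is almost included in $X_j$ or almost disjoint from it.
\end{lem}

\begin{proof}
In block $k$ answer (H) for all $j<m(k)$, where $m(k)\to\infty$ slowly.
Then take a diagonal subsequence along which, for each $j$, the outcome is eventually constant.
\end{proof}

\begin{lem}\label{lem.separate}
Let $B,B'$ be base sets of $p$ with $\lambda(B')\not\le\lambda(B)$.
There is a $q\le p$ obtained by answering {\rm(S)} in almost all blocks $\bc_k$ of $p$, for regions $W_k$ with $B\cap Z_k\sse W_k$ and $B'\cap W_k=\emptyset$.
\end{lem}

\begin{proof}
Put $t=\lambda(B)$, and let $\gamma^*$ be least with $s_{\gamma^*}\le t$.
Fix a finite family $\mathcal F$ of base sets of $p$.
Let $E$ consist of the main $D\in\mathcal F$ with $\lambda(D)\not\le t$.
Let $\theta$ be the maximum of $\delta(D)+1$ over the auxiliary $D\in\mathcal F$ with $\delta(D)<\gamma^*$, or $0$ if there are none.
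Thus $\theta\le\gamma^*$.

We claim that for $D\in\mathcal F$, the set $D\cap Z(p)$ is almost included in $W(\theta,E)$ if $\lambda(D)\le t$, and almost disjoint from it otherwise.
Suppose $D$ is main, of stage $\gamma$.
If $\lambda(D)\le t$, then $s_\gamma\le r_\gamma\le t$, so $\gamma\ge\gamma^*\ge\theta$.
If not, then $D\in E$.
Suppose $D$ is auxiliary.
Then $\lambda(D)\le t$ if and only if $\delta(D)\ge\gamma^*$.
Since $\theta$ is zero or a successor, the claim follows from (C3).

Now let finite families $\mathcal F_k\ni B,B'$ increase slowly to the family of all base sets of $p$.
For almost all $k$ we obtain a region $W_k$ of $\bc_k$ which includes $D\cap Z_k$ or misses it, for $D\in\mathcal F_k$, according as $\lambda(D)\le t$ or not.
Answer (S) in these blocks, keeping the norms tending to infinity.

Only (C2) needs checking.
Let $R\sse D\times D\times D'$ be a rule set, with $\lambda(D')\le\lambda(D)$ and $D,D'\in\mathcal F_k$.
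Suppose $(x,x',y)\in R$ is a rule of $\bc_k$ and $x\in W_k$.
Then $\lambda(D')\le\lambda(D)\le t$, so $y\in W_k$.
Hence no such rule is deleted in $\bc_k/W_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.construction}]
We construct a decreasing sequence of conditions $p_\gamma$, $\gamma<\om_1$.
For each base set $B$ we put
\[
\cU_B=\{X\sse B: B\cap Z(p_\gamma)\sse^*X\text{ for all sufficiently large }\gamma\}.
\]
By (C1) and (O1), this is a nonprincipal filter in which every countable subfamily has a pseudo-intersection.
Persistence has the following consequence.
\begin{quote}
$(*)$ Suppose that all admissible sets in almost all blocks of some $p_\gamma$ include a member of $\cS$.
Given $X\in\cU_B$ and $X'\in\cU_{B'}$, there is an $A\in\cS$ with $A\cap B\sse X$ and $A\cap B'\sse X'$.
\end{quote}
Indeed, we can find $A$ inside a sufficiently late block of a sufficiently late condition.

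Let $p_0$ be a sequence of disjoint leaves whose points form a main base set of stage $0$.
At limit steps use Lemma \ref{lem.limit}.
To pass from $p_\gamma$ to $p_{\gamma+1}$, we perform one task and then a closing step.
By CH, there are only $\aleph_1$ tasks concerning given base sets.
We can therefore arrange that every task is performed at some step after its base sets have appeared.
In the descriptions below, $p$ denotes the current condition.

\smallskip
\emph{Task I: a base set $B$ and a set $X\sse B$.}
Apply Lemma \ref{lem.decide}.
These tasks make each $\cU_B$ an ultrafilter, and hence a p-point.

\smallskip
\emph{Task II: a base set $B$ and an ultrafilter $\cV$ on $B$ isomorphic to a member of $\mathfrak V$.}
Keep the even or the odd blocks, so that $B\cap Z(p)\notin\cV$.
These tasks give (3).

\smallskip
\emph{Task III: a base set $B$ and a partial function $f$ from $[B]^{<\om}$ to $\om$.}
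We ensure that any ultrafilter generated by $f$ from $\cU_B$ is isomorphic to some $\cU_{B'}$.
By Fact \ref{fact.gen}, these tasks give (2).

If $f\im{Z(q)}$ is finite for some thinning $q$ of $p$, pass to $q$.
Then $f$ generates no nonprincipal ultrafilter.

Otherwise, for each $m$ the family $\cS_m=\{\sigma\in\dom f:f(\sigma)\ge m\}$ satisfies the hypothesis of Corollary \ref{cor.assembly}.
Assemble $p$, using $\cS_{m_k}$ for the $k$th block, where $m_k$ exceeds all values of $f$ on subsets of the earlier new blocks.
Let $f_k$ be the restriction of $f$ to the members of $\cS_{m_k}$ included in the $k$th block.
The ranges of the $f_k$ are pairwise disjoint.
Answer (F) for $f_k$ in each block.
The outcome is never (F0), and after thinning it is the same in all blocks.

If it is (F2), with sets $L_k$, let $L=\bigcup_k(L_k\cap\operatorname{ran}f_k)$.
By $(*)$, $f\im X$ meets both $L$ and its complement for all $X\in\cU_B$.
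So $f$ generates no ultrafilter.

If it is (F3), with $H_k$ and $h_k$, restrict $h_k$ so that its values lie in $\operatorname{ran}f_k$.
Put $H=\bigcup_kH_k$ and $h=\bigcup_kh_k$.

If it is (F1), with numbers $\ell_k$, assemble once more.
Let $H$ be the set of new nodes, and put $h(a)=\ell_k$ when the fiber of $a$ comes from the $k$th old block.

In both of these cases $h$ is an injective partial function on $H$, and $H$ traces a sort on each block.
Moreover, $h[A]\cap f\im A\ne\emptyset$ for all admissible sets $A$ of all blocks.
Apply Lemma \ref{lem.decide} to $H$, the existing main base sets, and the sets of points of stage at most $\beta$, for $\beta\le\gamma$.
If now $H\cap Z(p)$ is almost included in a main base set, call that set $B'$.
Otherwise add $B'=H$ as an auxiliary base set.
In this case let $\delta(B')$ be the least ordinal bounding the stages of almost all points of $H\cap Z(p)$.
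Then (C1) and (C3) hold for $B'$.

In either case, $h[A\cap B']\cap f\im A\neq\emptyset$ for all admissible sets $A$ in almost all blocks.
By $(*)$,
\[
h[X']\cap f\im X\ne\emptyset\qquad\text{for all }X\in\cU_B,\ X'\in\cU_{B'}.
\]
If $f$ generates an ultrafilter $\cV$ from $\cU_B$, it follows that $h[X']\in\cV$ for all $X'\in\cU_{B'}$.
Thus $\dom h\in\cU_{B'}$, and $\cV=h(\cU_{B'})$ is isomorphic to $\cU_{B'}$.

\smallskip
\emph{Task IV: base sets $B,B'$ with $\lambda(B')\not\le\lambda(B)$, and a partial function $f$ from $[B]^{<\om}$ to $B'$.}
We ensure that $f$ does not generate $\cU_{B'}$ from $\cU_B$.
By Fact \ref{fact.gen}, these tasks give the forward implication in (1).

Let $\cS=\{\sigma\cup\{f(\sigma)\}:\sigma\in\dom f\}$.
Suppose that for some thinning $q$, the set $Z(q)$ includes no member of $\cS$.
Pass to $q$.
Then $f\im{B\cap Z(q)}$ is disjoint from $B'\cap Z(q)\in\cU_{B'}$, and we are done.

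Otherwise assemble $p$ so that all admissible sets include a member of $\cS$.
Then apply Lemma \ref{lem.separate} to obtain $q$.
Let $A$ be an admissible set of the block of $q$ which answers the challenge $W_k$, and let $A^*$ be its twin.
The twin includes some $\sigma\cup\{f(\sigma)\}\in\cS$.
Since $\sigma\sse A^*\cap B\sse W_k$, we have $\sigma\sse A$.
Since $f(\sigma)\in A^*\cap B'$ lies outside $W_k$, it lies outside that block of $q$, and hence outside $Z(q)$.
By $(*)$, no set $f\im X$ with $X\in\cU_B$ is included in $B'\cap Z(q)$.
Thus $f$ does not generate $\cU_{B'}$.

\smallskip
\emph{The closing step.}
Take a sequence of new disjoint leaves whose norms tend to infinity, and let their points form a main base set of stage $\gamma$.
Assemble $p$ with two kinds, using these leaves, each at most once, for kind $1$.
By Corollary \ref{cor.assembly}, the new base set satisfies (C1).
This step makes $\lambda$ surjective.

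For each pair $B,B'$ of earlier base sets with $\lambda(B')\le\lambda(B)$, add as a rule set the set $R$ of all rules of the new blocks lying in $B\times B\times B'$.
The result is $p_{\gamma+1}$.
By (C1) and clause (4) of Corollary \ref{cor.assembly}, in almost all new blocks every admissible set contains the three entries of a triple in $R$.

\smallskip
It remains to prove the reverse implication in (1).
Let $\lambda(B')\le\lambda(B)$, and let $R$ be a rule set added for this pair.
Define
\[
G(X)=\{y:(x,x',y)\in R\text{ for some }x,x'\in X\}.
\]
This map is monotone, and by $(*)$ it is nonempty on every $X\in\cU_B$.
Given $Y\in\cU_{B'}$, choose a later condition $p_\beta$ with $B'\cap Z(p_\beta)\sse^*Y$.
By (C2), and because each point occurs in only finitely many triples of $R$, only finitely many $(x,x',y)\in R$ have $x,x'\in Z(p_\beta)$ and $y\notin Y$.
Removing a finite set from $B\cap Z(p_\beta)$ therefore gives an $X_Y\in\cU_B$ with $G(X_Y)\sse Y$.

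For any $X\in\cU_B$ we have $\emptyset\neq G(X\cap X_Y)\sse G(X)\cap Y$.
As $Y$ was arbitrary, $G(X)\in\cU_{B'}$.
Thus $G$ is a monotone map of $\cU_B$ onto a base of $\cU_{B'}$, and $\cU_{B'}\le_T\cU_B$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.second}]
In both theorems, necessity follows from Proposition \ref{prop.nec}.
For sufficiency in Theorem \ref{thm.main}, apply Theorem \ref{thm.construction} and take $\cU_B$ with $\lambda(B)$ the greatest element of $P$.
By (1) and (2), $\lambda$ induces an isomorphism from the initial Tukey structure below $\cU_B$ onto $P$.

For Theorem \ref{thm.second}, call two elements equivalent if they have a common lower bound.
Since principal ideals are countably downward directed, this is an equivalence relation, and each class is countably downward directed.
Elements of different classes are incomparable.
Enumerate the classes in order type at most $\om_1$.
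Apply Theorem \ref{thm.construction} to each in turn, letting $\mathfrak V$ consist of the ultrafilters already constructed.
By (2) and (3), ultrafilters belonging to different classes are Tukey incomparable.
Their types therefore form the required initial structure.
\end{proof}

We close with some structures that can now be realized.
CH is assumed throughout.

\begin{example}[Bounded partial orders]
Every partial order of size at most $\mathfrak c$ with least and greatest elements is the initial Tukey structure below a p-point.
This covers all finite lattices, the real interval $[0,1]$, its rational points, and $\mathcal P(\om)/\mathrm{fin}$.
A finite or countable partial order occurs below a p-point if and only if it has least and greatest elements.
The reverse of $\om_1$ is an example without a least element.
\end{example}

\begin{example}[Failure of joins and meets]
Let $P=\{0,a,a',b,b',1\}$, where $0<a,a'<b,b'<1$ and the pairs $a,a'$ and $b,b'$ are incomparable.
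A least upper bound of $a,a'$ among all Tukey types of ultrafilters would belong to the initial structure.
So would a greatest lower bound of $b,b'$.
Hence the Tukey order on ultrafilters is neither an upper nor a lower semilattice, and p-points witness both failures.
\end{example}

\begin{example}[Minimal types]
Take $P$ to be a singleton.
The resulting p-point $\cU$ is Tukey minimal, and every ultrafilter below it is a p-point.
A Ramsey ultrafilter is Tukey equivalent to its Fubini square \cite[Corollary 37]{DT}, which is not a p-point.
So the type of $\cU$ contains no Ramsey ultrafilter, in answer to a question in the final section of \cite{DT}.
More generally, none of the ultrafilters $\cU_B$ is Tukey equivalent to its Fubini square.
They are therefore strong p-points, by \cite{BDO}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and R. A. Shore, \emph{Initial segments of the degrees of size $\aleph_1$}, Israel J. Math. \textbf{53} (1986), 1--51.

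\bibitem{BDO} T. Benhamou, N. Dobrinen and T. \"Ozalp, \emph{Tukey-idempotency and strong p-points}, arXiv:2511.01050.

\bibitem{CZ} J. Cancino-Manr\'iquez and J. Zapletal, \emph{On the Isbell problem}, preprint, 2024.

\bibitem{D16} N. Dobrinen, \emph{High dimensional Ellentuck spaces and initial chains in the Tukey structure of non-p-points}, J. Symb. Log. \textbf{81} (2016), 237--263.

\bibitem{D17} N. Dobrinen, \emph{Topological Ramsey spaces dense in forcings}, arXiv:1702.02668.

\bibitem{DMT} N. Dobrinen, J. G. Mijares and T. Trujillo, \emph{Topological Ramsey spaces from Fra\"iss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points}, Arch. Math. Logic \textbf{56} (2017); arXiv:1401.8105.

\bibitem{DT} N. Dobrinen and S. Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{DT1} N. Dobrinen and S. Todorcevic, \emph{A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters, Part 1}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1659--1684.

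\bibitem{DT2} N. Dobrinen and S. Todorcevic, \emph{A new class of Ramsey-classification theorems and their applications in the Tukey theory of ultrafilters, Part 2}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4627--4659.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symb. Log. \textbf{38} (1973), 193--198.

\bibitem{KR} B. Kuzeljevi\'c and D. Raghavan, \emph{Order structure of P-point ultrafilters and their relatives}, arXiv:2404.03238.

\bibitem{L} C. Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic \textbf{42} (1989), 125--163.

\bibitem{O} T. \"Ozalp, \emph{Initial Tukey structure below a stable ordered-union ultrafilter}, arXiv:2410.04326.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, \emph{Partition theorems for systems of finite subsets of integers}, Discrete Math. \textbf{39} (1982), 67--73.

\bibitem{RS} D. Raghavan and S. Shelah, \emph{On embedding certain partial orders into the P-points under Rudin-Keisler and Tukey reducibility}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4433--4455.

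\bibitem{RT} D. Raghavan and S. Todorcevic, \emph{Cofinal types of ultrafilters}, Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.

\bibitem{RoSh} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999), no. 671.

\end{thebibliography}

\end{document}
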